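\documentclass[twocolumn,10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Pf}{\mathsf{P}_{\mathsf{F}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bgam}{\bm{\gamma}}
\newcommand{\bkap}{\bm{\kappa}}
\newcommand{\btau}{\bm{\tau}}

\begin{document}

\title{A Short Derivation of the Bounds on the Error Probability of Raptor Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L\'azaro, Liva, Bauch and Paolini bounded the failure probability of four Raptor code constructions under maximum likelihood decoding, for an arbitrary outer code. This paper gives a short, self-contained proof of their upper and lower bounds over every finite field. The Krawtchouk polynomials in the upper bounds are read off from a two-valued function whose values sum to zero, without Fourier transforms, walk counts or binomial identities. The lower bounds follow from one quadratic inequality for the number of lines in the decoder's kernel. The same argument sharpens the lower bounds and extends them to all four constructions.
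\end{abstract}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{A}{fountain} code \cite{byers} turns $k$ input symbols into as many output symbols as the channel happens to require, so the sender need not know the erasure rate. In a Luby Transform (LT) code \cite{luby}, each output symbol is a random linear combination of the inputs. A Raptor code \cite{shokrollahi} feeds the LT encoder with a codeword of an outer code. At moderate block lengths the receiver solves the resulting linear equations. This is maximum likelihood (ML) decoding, and it fails when the equations leave the input undetermined.

Bounds for ML decoding were obtained in \cite{schotsch} for LT codes over the finite field $\F_q$, and in \cite{rahnavard,wang} for Raptor codes with particular outer codes. L\'azaro, Liva, Bauch and Paolini \cite{main}, extending \cite{globecom}, allowed any linear outer code. They proved upper bounds for
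\begin{enumerate}
\item[i)] Raptor codes over $\F_q$;
\item[ii)] multi-edge type Raptor codes over $\F_q$;
\item[iii)] Raptor codes over $\F_q$ with a $0/1$ LT code;
\item[iv)] multi-edge type Raptor codes with a $0/1$ LT code.
\end{enumerate}
They also proved lower bounds for (iii), which includes the binary case of (i).

The work in the central bound, the one for (i), lies in finding the probability that an output symbol is zero. In \cite{main,globecom} this is done by conditioning on the degree and on the number of nonzero neighbors. A Fourier transform, written out for characteristic two, gives the probability that a sum of random nonzero elements vanishes, and the result is resummed with the Chu--Vandermonde identity. In \cite{schotsch} the probability of a vanishing sum comes from counting closed walks in a complete graph. The calculation is repeated in \cite{main} for (ii). The lower bounds there rest on an indexing of the codebook, a classification of codeword pairs by circulant patterns, and the Dawson--Sankoff inequality \cite{dawson}.

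In this paper we reprove all of these bounds, namely Theorems 1--5 and Corollaries 1--5 of \cite{main}, without invoking any outside result. Like the earlier proofs, ours uses a first moment for the upper bounds. The difference is that we average the function $\psi$ equal to $q-1$ at zero and to $-1$ elsewhere. Summing over one LT coefficient multiplies $\psi$ by $-1$ or by $q-1$, and the defining sum of the Krawtchouk polynomial appears at once (Lemma~\ref{lem:kraw}). This settles (i), and applying it twice settles (ii). The lower bounds come from the second moment of the same random variable that gives the upper bounds.

The ingredients have well-known relatives. Lemma~\ref{lem:kraw} is a case of the fact that Krawtchouk values are eigenvalues of the Hamming scheme \cite{delsarte}. The usual route to it, as in \cite{vanlint}, needs an additive character, its orthogonality relation, and a count of supports. We keep that count and do without the character. Character-free arguments are also known for the MacWilliams identities \cite{changwolf}, and Calkin \cite{calkin} used eigenvalues to count dependencies among random vectors of constant weight. Saving a factor $q-1$ in the union bound is due to earlier work \cite{liva,globecom}. Quadratic minorants are the classical way to prove inequalities such as that of Dawson and Sankoff \cite{galambos}, including for variables with a prescribed support \cite{prekopa}.

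Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:lemmas} proves two lemmas. Section~\ref{sec:codes} describes the codes. The bounds are stated in Section~\ref{sec:bounds} and derived in Section~\ref{sec:proofs}. An example and the conclusions follow in Sections~\ref{sec:example} and~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Vector Notation and Krawtchouk Polynomials}

Throughout, $q$ is a prime power and $\bv\cdot\bg=\sum_t v_tg_t$. The weight of a vector is the size of its support. For an integer vector $\bff$, the sum of the entries is written $|\bff|$. The Krawtchouk polynomials are defined by
\begin{equation}\label{eq:kraw}
\K_j^{n}(l)=\sum_{i=0}^{j}\binom{l}{i}\binom{n-l}{j-i}(-1)^i(q-1)^{j-i}.
\end{equation}
Note that $\K_j^n(0)=\binom nj(q-1)^j$ is the number of vectors of weight $j$ in $\F_q^n$.

\subsection{Weight and Composition Enumerators}

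Let $E$ be $\F_q$ or $\F_q^2$. The \emph{composition} of a word over $E$ is the vector $\bff=(f_a)_{a\in E}$, where $f_a$ counts the occurrences of the letter $a$. Put $B(\bff)=1$ if $\sum_a f_a a=0$ in $E$, and $B(\bff)=0$ otherwise. If $j$ positions of a word of composition $\bff$ are chosen uniformly without replacement, the chosen letters have composition $\bgam$, where $|\bgam|=j$, with probability
\begin{equation}\label{eq:hyper}
H(\bgam\,|\,\bff)=\binom{|\bff|}{j}^{-1}\prod_{a\in E}\binom{f_a}{\gamma_a}.
\end{equation}

For a linear code $\C\subseteq\F_q^h$, let $A_l$ and $\mathcal Q_{\bff}$ count the codewords of weight $l$ and of composition $\bff$. When the positions are split into $h_A$ of type $A$ and $h_B$ of type $B$, we write $\bv=(\bv_A,\bv_B)$. Then $A_{l,t}$ and $\mathcal Q_{\bff_A,\bff_B}$ count the codewords whose two parts have weights $l,t$ and compositions $\bff_A,\bff_B$, respectively.

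\subsection{Joint Composition Enumerators}\label{sec:joint}

We regard a pair $(\bv,\bz)$ of vectors in $\F_q^h$ as one word over $\F_q^2$, with letters $(v_t,z_t)$. Its composition $\bkap$ is the \emph{joint composition}, and $\mathcal S_{\bkap}$ counts the pairs in $\C\times\C$ with that composition. A relation $a\bv+b\bz=\bzero$ holds exactly when every letter satisfies it. Hence $\bv$ and $\bz$ are linearly independent exactly when $\bkap$ belongs to the set $\mathcal I$ of joint compositions whose occurring letters do not all lie on one line through the origin.\footnote{This is the set defined in \cite[Sec.~III]{main}. The lines in question are the two axes and the $q-1$ lines of nonzero finite slope. The latter are the circulant patterns excluded there, once the nonzero elements are listed as powers of a primitive element.}

For $q=2$ we write $\bkap$ as $\btau=(\tau_0,\tau_1,\tau_2,\tau_3)$, counting the letters $(0,0)$, $(0,1)$, $(1,0)$, $(1,1)$, and we write $J_{\btau}$ for $\mathcal S_{\bkap}$. In this case $\btau\in\mathcal I$ means that at least two of $\tau_1,\tau_2,\tau_3$ are positive.

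\section{Results on Random Sums and Moments}\label{sec:lemmas}

Define $\psi:\F_q\to\mathbb Z$ by $\psi(0)=q-1$ and $\psi(x)=-1$ for $x\ne0$. The values of $\psi$ sum to zero, and every random element $X$ of $\F_q$ satisfies
\begin{equation}\label{eq:psi}
\Pr\{X=0\}=\frac{1+\Exp\,\psi(X)}{q}.
\end{equation}

\begin{lemma}\label{lem:kraw}
Let $\bv\in\F_q^n$ have weight $l$, and let $\bg$ be uniform among the vectors of weight $j$ in $\F_q^n$. For every $x\in\F_q$,
\[
\Exp\,\psi(x+\bv\cdot\bg)=\frac{\K_j^n(l)}{\K_j^n(0)}\,\psi(x).
\]
\end{lemma}

\begin{IEEEproof}
If $c\neq0$ and $a$ runs over the nonzero elements, then $y+ca$ runs over all elements except $y$. Therefore
\[
\sum_{a\ne0}\psi(y+ca)=
\begin{cases}
-\psi(y), & c\ne0,\\
(q-1)\,\psi(y), & c=0.
\end{cases}
\]
Use this, one coordinate at a time, to sum $\psi(x+\bv\cdot\bg)$ over all $\bg$ with a given support of size $j$. If that support contains $i$ nonzero positions of $\bv$, the result is $(-1)^i(q-1)^{j-i}\psi(x)$. There are $\binom li\binom{n-l}{j-i}$ such supports, so by \eqref{eq:kraw} the sum over all $\bg$ of weight $j$ is $\K_j^n(l)\psi(x)$. Now divide by the number of these vectors.
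\end{IEEEproof}

The second lemma is needed only for the lower bounds. For $0<a<b$, let $L_{a,b}(x)=(a+b-x)/(ab)$. Since
\begin{equation}\label{eq:chord}
\frac1x-L_{a,b}(x)=\frac{(x-a)(x-b)}{abx},
\end{equation}
the affine function $L_{a,b}$ agrees with $1/x$ at $a$ and $b$, and is smaller than $1/x$ at every positive $x$ outside $[a,b]$.

\begin{lemma}\label{lem:moments}
Let $N$ be a bounded random variable with nonnegative integer values. Put $S_1=\Exp N$ and $S_2=\Exp\binom N2$, assume $S_1>0$, and let $\mu=1+2S_2/S_1$. If $N$ takes no value strictly between $a$ and $b$, then
\begin{equation}\label{eq:ab}
\Pr\{N\ge1\}\ge S_1L_{a,b}(\mu).
\end{equation}
In particular, with $\theta$ the fractional part of $2S_2/S_1$,
\begin{align}
\Pr\{N\ge1\}&\ge\frac{\theta S_1^2}{(2-\theta)S_1+2S_2}+\frac{(1-\theta)S_1^2}{(1-\theta)S_1+2S_2}\notag\\
&\ge S_1-S_2.\label{eq:ds}
\end{align}
\end{lemma}

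\begin{IEEEproof}
The quantity $NL_{a,b}(N)$ vanishes if $N=0$, and is at most $1$ otherwise, by \eqref{eq:chord}. Its expectation is $S_1L_{a,b}(\mu)$ because $\Exp N^2=S_1\mu$. This proves \eqref{eq:ab}.

Take $(a,b)=(r,r+1)$ with $r=\lfloor\mu\rfloor=\mu-\theta$. The bound becomes $S_1\big(\frac{\theta}{r+1}+\frac{1-\theta}{r}\big)$, which is the first bound in \eqref{eq:ds}. Finally, \eqref{eq:chord} gives $L_{1,2}\le L_{r,r+1}$ at $r$ and at $r+1$, hence at $\mu$, and $S_1L_{1,2}(\mu)=S_1-S_2$.
\end{IEEEproof}

\section{Raptor Codes}\label{sec:codes}

\subsection{Encoding and Decoding}

The $k$ input symbols are mapped linearly and bijectively to a codeword $\bv$ of an $(h,k)$ linear outer code $\C$ over $\F_q$. Each output symbol has the form $\bv\cdot\bg$, where the LT columns $\bg\in\F_q^h$ are independent and identically distributed. Erasures are independent of the columns. The receiver collects $m=k+\delta$ output symbols and knows their columns $\bg_1,\dots,\bg_m$.

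The codewords consistent with the received symbols form a coset of the \emph{kernel}
\[
\Z=\{\bv\in\C:\ \bv\cdot\bg_1=\dots=\bv\cdot\bg_m=0\}.
\]
The probability of ML decoding failure is therefore $\Pf=\Pr\{\Z\ne\{\bzero\}\}$.

\subsection{Raptor Code Constructions}

The four constructions differ only in the law of $\bg$.
\begin{enumerate}
\item[i)] A degree $j$ is drawn with probability $\Omega_j$, and $\bg$ is uniform among the vectors of weight $j$.
\item[ii)] A pair $(j,s)$ is drawn with probability $\Omega_{j,s}$. Given this pair, $\bg_A$ and $\bg_B$ are independent and uniform among the vectors of weights $j$ and $s$, respectively.
\item[iii)] As in (i), with every nonzero entry replaced by $1$.
\item[iv)] As in (ii), with every nonzero entry replaced by $1$.
\end{enumerate}
The degree distributions are arbitrary, and degree zero is allowed. For a generic column $\bg$ we write
\begin{align*}
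\pi(\bv)&=\Pr\{\bv\cdot\bg=0\},\\
\pi(\bv,\bz)&=\Pr\{\bv\cdot\bg=\bz\cdot\bg=0\}.
\end{align*}

\section{Bounds on the Error Probability}\label{sec:bounds}

Theorems~\ref{th:1}--\ref{th:5} are those of \cite{main}, with the same numbering. We begin with the central bound.

\begin{theorem}\label{th:1}
In construction (i),
\begin{equation}\label{eq:ub1}
\Pf\le\frac1{q-1}\sum_{l=1}^hA_l\,\pi_l^{k+\delta},
\end{equation}
where $\pi_l$ is the common value of $\pi(\bv)$ on the vectors of weight $l$, namely
\[
\pi_l=\frac1q+\frac{q-1}q\sum_j\Omega_j\frac{\K_j^h(l)}{\K_j^h(0)}.
\]
\end{theorem}

With two types of intermediate symbols, there is one Krawtchouk ratio for each type.

\begin{theorem}\label{th:2}
In construction (ii),
\[
\Pf\le\frac1{q-1}\sum_{(l,t)\ne(0,0)}A_{l,t}\,\pi_{l,t}^{k+\delta},
\]
where
\[
\pi_{l,t}=\frac1q+\frac{q-1}q\sum_{j,s}\Omega_{j,s}
\frac{\K_j^{h_A}(l)}{\K_j^{h_A}(0)}\,
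\frac{\K_s^{h_B}(t)}{\K_s^{h_B}(0)}.
\]
\end{theorem}

For $0/1$ LT codes, compositions take the place of weights. For a composition $\bff$ over either $\F_q$ or $\F_q^2$, define
\begin{equation}\label{eq:rho}
\rho(\bff)=\sum_j\Omega_j\sum_{|\bgam|=j}B(\bgam)H(\bgam\,|\,\bff).
\end{equation}
A prime on a sum means that the term of the zero codeword is omitted.

\begin{theorem}\label{th:3}
In construction (iii),
\begin{equation}\label{eq:ub3}
\Pf\le\frac1{q-1}\sideset{}{'}\sum_{\bff}\mathcal Q_{\bff}\,\rho(\bff)^{k+\delta}.
\end{equation}
\end{theorem}

\begin{theorem}\label{th:4}
In construction (iv),
\[
\Pf\le\frac1{q-1}\sideset{}{'}\sum_{\bff_A,\bff_B}\mathcal Q_{\bff_A,\bff_B}\,\rho(\bff_A,\bff_B)^{k+\delta},
\]
where
\begin{multline*}
\rho(\bff_A,\bff_B)=\sum_{j,s}\Omega_{j,s}\sum_{|\bgam_A|=j}\ \sum_{|\bgam_B|=s}B(\bgam_A+\bgam_B)\\
\times H(\bgam_A\,|\,\bff_A)\,H(\bgam_B\,|\,\bff_B).
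\end{multline*}
\end{theorem}

We turn to lower bounds. Here we assume that the upper bound is positive, since otherwise $\Pf=0$.

\begin{theorem}\label{th:5}
In construction (iii), let $S_1$ be the right-hand side of \eqref{eq:ub3}, let
\begin{equation}\label{eq:S2}
S_2=\frac1{2(q-1)^2}\sum_{\bkap\in\mathcal I}\mathcal S_{\bkap}\,\rho(\bkap)^{k+\delta},
\end{equation}
and let $\theta$ be the fractional part of $2S_2/S_1$. Then
\begin{equation}\label{eq:lb}
\Pf\ge\frac{\theta S_1^2}{(2-\theta)S_1+2S_2}+\frac{(1-\theta)S_1^2}{(1-\theta)S_1+2S_2}\ge S_1-S_2.
\end{equation}
For $q=2$, $S_1$ is also the right-hand side of \eqref{eq:ub1}, and $S_2=\frac12\sum_{\btau\in\mathcal I}J_{\btau}\,\rho(\btau)^{k+\delta}$ with
\begin{equation}\label{eq:binary}
\rho(\btau)=\sum_j\Omega_j\sum_{i_1,i_2,i_3}
\frac{\binom{\tau_0}{j-i_1-i_2-i_3}\binom{\tau_1}{i_1}\binom{\tau_2}{i_2}\binom{\tau_3}{i_3}}{\binom hj}.
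\end{equation}
The inner sum is over nonnegative integers with $i_1+i_2+i_3\le j$ for which $i_1+i_3$ and $i_2+i_3$ are even.\footnote{The statement in \cite{main} has $\binom{\tau_2}{i_1}$ and $i_1+i_2+i_3=j$. These are misprints: the proof given there leads to \eqref{eq:binary}.}
\end{theorem}

The following corollary contains Corollaries 1--5 of \cite{main}.

\begin{corollary}\label{cor:ens}
Let the outer code be a random linear code of length $h$, independent of the LT columns, and let $m=k+\delta$ symbols be collected. Theorems~\ref{th:1}--\ref{th:5} hold for the expected failure probability when every enumerator is replaced by its expectation. If the outer code has a random dimension $k_{\C}\ge k$, the same upper bounds hold when $k_{\C}+\delta$ symbols are collected.
\end{corollary}

The last statement is a by-product of the proof and is not in \cite{main}. Let $n_d=(q^d-1)/(q-1)$.

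\begin{prop}\label{prop:sharp}
In any of the four constructions, let $S_1$ be the corresponding upper bound and let $S_2$ be given by \eqref{eq:m2} below, in which
\begin{equation}\label{eq:pencil}
\pi(\bv,\bz)=\frac1q\Big(\pi(\bz)+\sum_{a\in\F_q}\pi(\bv+a\bz)-1\Big).
\end{equation}
Then \eqref{eq:lb} holds. Moreover, for every integer $d\ge1$,
\begin{equation}\label{eq:sharp}
\Pf\ge\frac{(q+1)\,n_dS_1-2S_2}{n_d\,n_{d+1}}.
\end{equation}
If $d$ is chosen so that $n_d\le 1+2S_2/S_1<n_{d+1}$, this bound is at least as large as both bounds in \eqref{eq:lb}.
\end{prop}

For $d=1$, \eqref{eq:sharp} reads $\Pf\ge S_1-2S_2/(q+1)$, the first two terms of the familiar inclusion--exclusion formula on the lattice of subspaces. For $q=2$, \eqref{eq:pencil} reduces the multiple sum \eqref{eq:binary} to
\[
\rho(\btau)=\tfrac12\big(\pi_{\tau_1+\tau_2}+\pi_{\tau_1+\tau_3}+\pi_{\tau_2+\tau_3}-1\big).
\]

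\section{Derivation of the Bounds}\label{sec:proofs}

Let $N$ be the number of one-dimensional subspaces (lines) of $\Z$, so that $\Pf=\Pr\{N\ge1\}$. The kernel has $(q-1)N$ nonzero vectors, and a fixed codeword $\bv$ lies in it with probability $\pi(\bv)^m$. Hence, in every construction,
\begin{equation}\label{eq:m1}
\Pf\le\Exp N=\frac1{q-1}\sum_{\bv\in\C\setminus\{\bzero\}}\pi(\bv)^m.
\end{equation}
Each upper bound is this sum with its terms grouped by weight or composition. It only remains to evaluate $\pi(\bv)$.

\subsubsection{Proof of Theorem~\ref{th:1}}
Let $\bv$ have weight $l$. Lemma~\ref{lem:kraw} with $x=0$, averaged over the degree, gives
\[
\Exp\,\psi(\bv\cdot\bg)=(q-1)\sum_j\Omega_j\frac{\K_j^h(l)}{\K_j^h(0)}.
\]
By \eqref{eq:psi}, $\pi(\bv)=\pi_l$. \hfill$\blacksquare$

\subsubsection{Proof of Theorem~\ref{th:2}}
Let $\bv_A,\bv_B$ have weights $l,t$, and condition on the degrees $(j,s)$. Apply Lemma~\ref{lem:kraw} to $\bg_B$ with $x=\bv_A\cdot\bg_A$, and then to $\bg_A$ with $x=0$. This shows that the conditional mean of $\psi(\bv\cdot\bg)$ is $q-1$ times the product of the two Krawtchouk ratios. Averaging over $(j,s)$ and using \eqref{eq:psi} gives $\pi(\bv)=\pi_{l,t}$. \hfill$\blacksquare$

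\subsubsection{Proof of Theorems~\ref{th:3} and \ref{th:4}}
In construction (iii), given the degree $j$, the symbol $\bv\cdot\bg$ is the sum of the letters of $\bv$ in $j$ uniformly chosen positions. It is zero exactly when the composition $\bgam$ of these letters has $B(\bgam)=1$. By \eqref{eq:hyper}, $\pi(\bv)=\rho(\bff)$ for $\bv$ of composition $\bff$.

In construction (iv), given $(j,s)$, the letters are chosen independently from the two parts, and together they have composition $\bgam_A+\bgam_B$. Thus $\pi(\bv)=\rho(\bff_A,\bff_B)$. \hfill$\blacksquare$

\subsubsection{Proof of Theorem~\ref{th:5}}
An ordered pair of linearly independent vectors of $\Z$ is obtained by choosing two distinct lines in order, and a nonzero vector on each. There are $(q-1)^2N(N-1)$ such pairs. So, in every construction,
\begin{equation}\label{eq:m2}
\Exp\binom N2=\frac1{2(q-1)^2}\sum_{\substack{\bv,\bz\in\C\\ \text{independent}}}\pi(\bv,\bz)^m.
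\end{equation}
In construction (iii), the proof of Theorem~\ref{th:3}, applied to the word $(\bv,\bz)$ over $\F_q^2$, gives $\pi(\bv,\bz)=\rho(\bkap)$. By Section~\ref{sec:joint}, \eqref{eq:m2} is then \eqref{eq:S2}. Since $S_1=\Exp N$, Lemma~\ref{lem:moments} gives \eqref{eq:lb}.

For $q=2$, constructions (i) and (iii) coincide, so the right-hand sides of \eqref{eq:ub1} and \eqref{eq:ub3} both equal $\Exp N$. Formula \eqref{eq:binary} is \eqref{eq:rho} with $\bgam=(j-i_1-i_2-i_3,i_1,i_2,i_3)$, whose letters add up to $(i_2+i_3,\,i_1+i_3)$ modulo $2$. \hfill$\blacksquare$

\subsubsection{Proof of Corollary~\ref{cor:ens}}
Let probabilities and expectations include the choice of $\C$. The moments \eqref{eq:m1} and \eqref{eq:m2} are linear in the enumerators, and Lemma~\ref{lem:moments} applies to $N$ as before. Collecting $k_{\C}+\delta\ge m$ symbols can only shrink $\Z$. \hfill$\blacksquare$

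\subsubsection{Proof of Proposition~\ref{prop:sharp}}
Put $x=\bv\cdot\bg$ and $y=\bz\cdot\bg$. Among the $q+1$ quantities $y$ and $x+ay$, $a\in\F_q$, all vanish if $x=y=0$, and exactly one vanishes otherwise. Taking expectations gives \eqref{eq:pencil}.

Equations \eqref{eq:m1} and \eqref{eq:m2} hold in every construction, so Lemma~\ref{lem:moments} gives \eqref{eq:lb}. Next, $N=n_{\dim\Z}$ never lies strictly between $n_d$ and $n_{d+1}=qn_d+1$. With these two values of $a$ and $b$, \eqref{eq:ab} is \eqref{eq:sharp}.

Finally, let $n_d\le\mu<n_{d+1}$ and $r=\lfloor\mu\rfloor$. By \eqref{eq:chord}, $L_{r,r+1}\le L_{n_d,n_{d+1}}$ at the integers $n_d$ and $n_{d+1}$, hence at $\mu$. The first bound in \eqref{eq:lb} is $S_1L_{r,r+1}(\mu)$, so the comparison follows. \hfill$\blacksquare$

\section{Example of Application}\label{sec:example}

The binary linear random fountain code allows a comparison with exact values. Here $\C=\F_2^k$ and $\bg$ is uniform on $\F_2^k$, so $\pi(\bv)=1/2$ for $\bv\ne\bzero$, and $\pi(\bv,\bz)=1/4$ for independent pairs. As $k\to\infty$, we have $S_1\to2^{-\delta}$ and $S_2\to2^{-2\delta-1}$, while the standard count of full-rank matrices gives $\Pf\to1-\prod_{i>\delta}(1-2^{-i})$. The limits are listed in Table~\ref{tab:ex}. The two bounds in \eqref{eq:lb} coincide for this code, and \eqref{eq:sharp} closes most of the gap between them and $\Pf$.

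\begin{table}[h]
\centering
\caption{Binary linear random fountain code, $k\to\infty$}\label{tab:ex}
\begin{tabular}{c|cccc}
\hline
$\delta$ & Bound \eqref{eq:lb} & Bound \eqref{eq:sharp}, $d=1$ & $\Pf$ & $S_1$\\
\hline
0 & 0.5000 & 0.6667 & 0.7112 & 1.0000\\
1 & 0.3750 & 0.4167 & 0.4224 & 0.5000\\
2 & 0.2188 & 0.2292 & 0.2299 & 0.2500\\
\hline
\end{tabular}
\end{table}

\section{Conclusions}\label{sec:concl}

The failure probability bounds of \cite{main} follow from the first two moments of the number of lines in the decoder's kernel. The Krawtchouk expressions require only that the values of $\psi$ sum to zero, which holds in every characteristic. Since the number of lines is always of the form $(q^d-1)/(q-1)$, the same two moments also give a sharper lower bound, valid for all four constructions. The error exponent analysis and the code designs in \cite{main} are applications of the upper bounds and have not been revisited here.

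\end{document}
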